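\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\sA}{\mc{A}}\newcommand{\sB}{\mc{B}}\newcommand{\sC}{\mc{C}}
\newcommand{\sD}{\mc{D}}\newcommand{\sE}{\mc{E}}\newcommand{\sF}{\mc{F}}
\newcommand{\sG}{\mc{G}}\newcommand{\sH}{\mc{H}}\newcommand{\sI}{\mc{I}}
\newcommand{\sJ}{\mc{J}}\newcommand{\sK}{\mc{K}}\newcommand{\sL}{\mc{L}}
\newcommand{\sM}{\mc{M}}\newcommand{\sN}{\mc{N}}\newcommand{\sO}{\mc{O}}
\newcommand{\sP}{\mc{P}}\newcommand{\sQ}{\mc{Q}}\newcommand{\sS}{\mc{S}}
\newcommand{\sT}{\mc{T}}\newcommand{\sU}{\mc{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
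\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\shTor}{\mathcal{T}\!\mathit{or}}

\title{A short proof of the noetherian criterion for ADC rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ADC ring is a subring of a twisted homogeneous coordinate ring of a projective surface, cut out by three ideal sheaves. Sierra proved that such a ring is noetherian exactly when its defining data are transverse. We give a short proof of this theorem that uses no bimodule algebras, idealizers, or Castelnuovo--Mumford regularity. Both implications rest on one vanishing statement, which is proved by multiplying translates of a single section. The argument also gives a one-sided criterion in every dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

The ADC rings of Sierra \cite{S} form a family of graded algebras that includes, on surfaces, the twisted homogeneous coordinate rings of \cite{AV}, the na\"ive blowups of \cite{KRS}, and the geometric idealizers of \cite{S-id}. They are the rings that appear in the classification of birationally commutative projective surfaces \cite{S-class}. The main theorem of \cite{S} determines which of them are noetherian. The purpose of this paper is to prove that theorem by a shorter route.

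We begin with the definitions. The ground field $\kk$ is algebraically closed, of any characteristic. A \emph{variety} is an integral projective $\kk$-scheme, and a \emph{surface} is a variety of dimension 2; it need not be normal. Given an automorphism $\sigma$, we write $\sF^\sigma$ for $\sigma^*\sF$. For an invertible sheaf $\sL$ we put $\sL_n:=\sL\otimes\sL^\sigma\otimes\cdots\otimes\sL^{\sigma^{n-1}}$. The closed set defined by an ideal sheaf $\sI$ is written $V(\sI)$.

\begin{defn}\label{def-data}
\emph{ADC data} $\DD=(X,\sL,\sigma,\sA,\sD,\sC,s)$ consist of a surface $X$, an invertible sheaf $\sL$, an automorphism $\sigma$, nonzero ideal sheaves $\sA,\sD,\sC$, and an integer $s\geq1$, such that:
\begin{itemize}
\item the subschemes $Z$ and $\Gamma$ defined by $\sD$ and $\sC$ are finite (possibly empty);
\item the points of $Z$ lie on distinct infinite orbits;
\item $\sA\sC\subseteq\sD\sD^\sigma\cdots\sD^{\sigma^{s-1}}$.
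\end{itemize}
For \emph{generalized ADC data} we allow $X$ to be any variety of dimension $\geq2$, and we do not require the infinite orbits to be distinct.
\end{defn}

Put $\sI_0:=\sO_X$ and
\[
\sI_n:=\sA\,\sD^{\sigma^s}\cdots\sD^{\sigma^{n-1}}\sC^{\sigma^n}\qquad(n\geq1),
\]
where an empty product is $\sO_X$. The last condition in the definition gives $\sI_m\sI_n^{\sigma^m}\subseteq\sI_{m+n}$. Hence
\[
T(\DD):=\bigoplus_{n\geq0}H^0(X,\sI_n\sL_n)
\]
is a ring, with product $g\cdot h=g\otimes h^{\sigma^m}$ for $g$ of degree $m$.

\begin{defn}\label{def-transverse}
A family $\{W_n\}$ of closed subschemes of $X$ is \emph{critically transverse} if, given a closed subscheme $Y$, there are only finitely many $n$ such that $\shTor_i^X(\sO_{W_n},\sO_Y)\neq0$ for some $i\geq1$.

For ADC data $\DD$, group a minimal primary decomposition of $\sA$ as $\sA=\sI_\Omega\cap\sI_\Lambda$, where $\sI_\Omega$ collects the components of height one and $\Lambda$ is finite. Then $\DD$ is \emph{transverse} if the four families
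\[
\{\sigma^nZ\}_{n\in\ZZ},\qquad\{\sigma^n\Omega\}_{n\in\ZZ},\qquad
\{\sigma^n\Lambda\}_{n\geq0},\qquad\{\sigma^n\Gamma\}_{n\leq0}
\]
are critically transverse.
\end{defn}

We can now state the result; $\sigma$-ampleness is recalled in Definition~\ref{def-ample}.

\begin{theorem}[{Sierra \cite[Theorem~1.6]{S}}]\label{thm-main}
For ADC data $\DD$ with $\sL$ $\sigma$-ample, the ring $T(\DD)$ is left and right noetherian exactly when $\DD$ is transverse.
\end{theorem}

We deduce this from a one-sided statement whose conditions are set-theoretic.

\begin{theorem}\label{thm-right}
For generalized ADC data $\DD$ with $\sL$ $\sigma$-ample, the ring $T(\DD)$ is right noetherian exactly when both of the following hold:
\begin{itemize}
\item[(R1)] each closed set $Y\subsetneq X$ is disjoint from $\sigma^{-n}(Z\cup\Gamma)$ for $n\gg0$;
\item[(R2)] each closed point $x$ satisfies $\sigma^n(x)\notin V(\sA)$ for $n\gg0$.
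\end{itemize}
\end{theorem}

Each condition is familiar from a special case. Condition (R1) is the critical density hypothesis used for na\"ive blowups in \cite{KRS,RS}, and (R2) is the hypothesis used for idealizers in \cite{S-id}.

The proof of Theorem~\ref{thm-main} in \cite{S} works with a bimodule algebra. It shows that this is noetherian for maximal data, and reaches general data by two idealizer constructions. It then passes to the ring by a theorem of Van den Bergh \cite{VdB}. That theorem has an ampleness hypothesis, which is verified by combining the ampleness theorems of \cite{RS} and \cite{S-id} with a regularity bound for tensor products. We use none of these results. Apart from textbook facts, our only input is Keeler's criterion for an invertible sheaf to be $\sigma$-ample, and it is needed only to exchange left and right.

There are two simplifications. The first is the proof of the vanishing statement, Proposition~\ref{prop-vanish}. This is essentially the $H^1$ part of the ampleness theorem of Rogalski and Stafford \cite[Theorem~3.1]{RS}. The plan of separating one point of an orbit from the others, and of exploiting the sparseness of return times, comes from \cite[\S4]{KRS} and \cite[\S3]{RS}. We carry it out with translates of one section, so that only the return times to one divisor matter. The second simplification is that generators of a right ideal are chosen directly, for all data at once, from a single sum of ideal sheaves.

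Several other steps are borrowed. The stabilization of ideal sheaves in Proposition~\ref{prop-suff} has antecedents in \cite[\S3]{KRS}, \cite[\S2]{RS} and \cite[\S4]{S}, and the use of a sheaf of relations there follows the method of \cite{AV}. Testing necessity on ideals of sections that vanish along a closed set comes from \cite{RS,S}. The treatment of the curve $\Omega$, in Lemmas~\ref{lem-Cartier}--\ref{lem-op} and in the final proof, is adapted from \cite[\S\S3--4]{S}. All of these steps are proved here.

Section~\ref{BACKGROUND} fixes notation and recalls two facts about automorphisms. Section~\ref{BASICS} reformulates transversality and proves the vanishing statement. Section~\ref{NOETHERIAN} proves both theorems.

\section{Notation and background}\label{BACKGROUND}

Sheaves are coherent, and points are closed unless they are called associated points. We write $\mm_x$ for the ideal sheaf of a point $x$, give closed sets their reduced structure, and omit $X$ from cohomology groups. A relation between sheaves holds \emph{along} $Y$, or \emph{off} $Y$, if it holds in the stalks at all points of $Y$, or of $X\smallsetminus Y$. Note that $V(\sI^\sigma)=\sigma^{-1}V(\sI)$. The \emph{orbit} of $p$ is $\{\sigma^t(p)\}_{t\in\ZZ}$.

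Embed $\sL$ in the constant sheaf $\kk(X)$, so that products of ideal sheaves and invertible sheaves can be formed inside $\kk(X)$. Let $T:=T(\DD)$. For $0\leq m<n$ we have
\begin{equation}\label{eq-shift}
\sI_{n-m}^{\sigma^m}=\sA^{\sigma^m}\sD^{\sigma^{m+s}}\cdots\sD^{\sigma^{n-1}}\sC^{\sigma^n}.
\end{equation}
For $g\in T_m$, let $(g):=g\sL_m^{-1}\subseteq\sI_m$ be the ideal of zeros of $g$ as a section of $\sL_m$. Since $\sL_n=\sL_m\sL_{n-m}^{\sigma^m}$,
\begin{equation}\label{eq-principal}
g\cdot T_{n-m}=H^0\bigl((g)\,\sI_{n-m}^{\sigma^m}\sL_n\bigr).
\end{equation}

\begin{defn}\label{def-ample}
The invertible sheaf $\sL$ is \emph{$\sigma$-ample} if, for each sheaf $\sF$ and all $n\gg0$, the sheaf $\sF\otimes\sL_n$ is globally generated and has no higher cohomology.
\end{defn}

In that case, for each invertible $\sN$, the sheaf $\sN\otimes\sL_n$ is very ample for $n\gg0$. Call $\sigma$ \emph{quasi-unipotent} if its eigenvalues on the group of Cartier divisors modulo numerical equivalence are roots of unity.

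\begin{theorem}[{Keeler \cite[Theorem~1.3]{Ke}}]\label{thm-Keeler}
An invertible sheaf $\sL$ on a variety is $\sigma$-ample if and only if $\sigma$ is quasi-unipotent and $\sL_m$ is ample for some $m\geq1$.
\end{theorem}

The next lemma is a case of the theorem of Bell, Ghioca and Tucker on return times \cite[Theorem~1.4]{BGT}. We include their argument, which is brief in this setting.

\begin{lemma}\label{lem-density}
Let $p$ be a point with dense orbit in a variety $X$, and let $V\subsetneq X$ be closed. Then $N(V):=\{t\in\ZZ\mid\sigma^t(p)\in V\}$ has density zero; that is, it has $o(n)$ elements in $[-n,n]$.
\end{lemma}

\begin{proof}
We use noetherian induction on $V$. We may assume that $V$ is irreducible and meets the orbit. For $c\geq1$ we have $V\neq\sigma^{-c}V$, since otherwise finitely many translates of $V$ would contain the orbit. So $V\cap\sigma^{-c}V\subsetneq V$, and by induction
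\[
N(V\cap\sigma^{-c}V)=\{t\mid t,\ t+c\in N(V)\}
\]
has density zero. Removing these sets from $N(V)$ for $1\leq c<q$ leaves integers at least $q$ apart. Thus $N(V)$ has upper density at most $1/q$ for every $q$.
\end{proof}

\section{Transversality and vanishing}\label{BASICS}

We first show that transversality amounts to three things: the conditions (R1) and (R2), their mirror images, and the invertibility of $\sI_\Omega$. In the next three lemmas $X$ is a surface, and $\Sigma$ denotes its singular locus.

\begin{lemma}\label{lem-Cartier}
Let $\sA$ be a nonzero ideal sheaf with height one part $\sI_\Omega$. If $V(\sA)$ contains no periodic point and $\sA\cap\sI_\Sigma=\sA\sI_\Sigma$, then $\sI_\Omega$ is invertible.
\end{lemma}

\begin{proof}
Regular local rings are factorial, so we need only consider $x\in\Omega\cap\Sigma$. The isolated points of $\Sigma$, the singular points of $\Sigma$, and the points where $X$ is not Cohen--Macaulay form a finite $\sigma$-invariant set. This set cannot contain $x$. In particular $\sO_{\Sigma,x}$ is a discrete valuation ring. By hypothesis $(\sA/\sA\sI_\Sigma)_x$ embeds in it, and so is cyclic. By Nakayama's lemma $\sA_x$ is principal. As $\sO_{X,x}$ is Cohen--Macaulay, $\sA_x$ has no embedded primes, and therefore equals $(\sI_\Omega)_x$.
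\end{proof}

\begin{lemma}\label{lem-transverse}
ADC data $\DD$ are transverse if and only if $\sI_\Omega$ is invertible, {\rm (R1)} and {\rm (R2)} hold, and in addition:
\begin{itemize}
\item[(L1)] each closed set $Y\subsetneq X$ is disjoint from $\sigma^{n}(Z\cup\Lambda)$ for $n\gg0$;
\item[(L2)] each point $x$ satisfies $\sigma^{-n}(x)\notin\Omega\cup\Gamma$ for $n\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\shTor_1^X(\sO_X/\sI,\sO_X/\sJ)=(\sI\cap\sJ)/\sI\sJ$. By Nakayama's lemma, this is nonzero if $0\neq\sJ_x\subseteq\sI_x\neq\sO_{X,x}$ for some $x$.

Let $W$ be a finite subscheme of length $e$, and let $Y\subsetneq X$ be closed. If $\sigma^nW$ meets $Y$, the remark just made shows that $\shTor_1^X(\sO_{\sigma^nW},\sO_X/\sI_Y^e)\neq0$. If it does not, then $\sO_{\sigma^nW}$ has no $\shTor$ with any sheaf supported on $Y$. So the conditions on $Z$, $\Lambda$ and $\Gamma$ in Definition~\ref{def-transverse} are together equivalent to (R1) and (L1).

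Assume (R1) and (L1). Then no point of $\Lambda\cup\Gamma$ is periodic. Since $V(\sA)=\Omega\cup\Lambda$, conditions (R2) and (L2) together say that
\begin{equation}\label{eq-Omega}
\text{each point lies on $\sigma^n\Omega$ for only finitely many $n\in\ZZ$.}
\end{equation}
Suppose that \eqref{eq-Omega} holds and $\sI_\Omega$ is invertible, and let $Y$ be a closed subscheme. For all but finitely many $n$, the divisor $\sigma^n\Omega$ contains no associated point of $Y$. Its local equations are then nonzerodivisors on $\sO_Y$, so the higher $\shTor$ sheaves vanish.

Conversely, suppose that $\{\sigma^n\Omega\}_{n\in\ZZ}$ is critically transverse. Testing against points gives \eqref{eq-Omega}, by the first paragraph. Testing against the invariant subscheme $\Sigma$ gives $\sI_\Omega\cap\sI_\Sigma=\sI_\Omega\sI_\Sigma$. Now apply Lemma~\ref{lem-Cartier} to $\sI_\Omega$.
\end{proof}

\begin{lemma}\label{lem-op}
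Let $\DD$ be ADC data with $\sL$ $\sigma$-ample and $\sN:=\sI_\Omega$ invertible. Put $\tau:=\sigma^{-1}$ and $\sM:=\sN^{-1}(\sN\sL)^\tau$. Then
\[
\DD':=(X,\ \sM,\ \tau,\ \sN\sC,\ \sD^{\sigma^{s-1}},\ \sN^{-1}\sA,\ s)
\]
are ADC data, $\sM$ is $\tau$-ample, and $T(\DD')\cong T(\DD)^{op}$. Conditions {\rm (R1)} and {\rm (R2)} for $\DD'$ are equivalent to {\rm (L1)} and {\rm (L2)} for $\DD$.
\end{lemma}

\begin{proof}
As sets, $V(\sN^{-1}\sA)=\Lambda$ and $V(\sN\sC)=\Omega\cup\Gamma$. The first and last assertions follow at once. Next,
\[
\sM\sM^\tau\cdots\sM^{\tau^{n-1}}=\sN^{-1}(\sN\sL_n)^{\tau^n}.
\]
So for $n\geq1$ the sheaf defining $T(\DD')_n$ is
\[
\sC\,\sD^\tau\cdots\sD^{\tau^{n-s}}\sA^{\tau^n}\sL_n^{\tau^n}=(\sI_n\sL_n)^{\tau^n}.
\]
The maps $g\mapsto g^{\tau^n}$ in degree $n$ give an anti-isomorphism $T(\DD)\to T(\DD')$.

By Theorem~\ref{thm-Keeler}, $\sigma$ is quasi-unipotent, hence so is $\tau$. Since $\sL^\tau\cdots\sL^{\tau^m}=\sL_m^{\tau^m}$, the same theorem shows that $\sL^\tau$ is $\tau$-ample. For $m\gg0$, therefore, both factors on the right of
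\[
\sM\sM^\tau\cdots\sM^{\tau^{2m-1}}=(\sN^{-1}\sL_m^{\tau^m})\cdot(\sN\sL_m)^{\tau^{2m}}
\]
are ample. By Theorem~\ref{thm-Keeler} again, $\sM$ is $\tau$-ample.
\end{proof}

We turn to the vanishing statement. The idea is to cut a long stretch of an orbit into blocks, and to make a translate of one fixed section $f$ vanish on each block, with a very ample factor to spare. Few of these translates vanish at a given point of the orbit, and the spare factors suffice to replace those that do.

\begin{proposition}\label{prop-vanish}
Let $X$ be a variety of dimension $\geq2$ and let $\sL$ be $\sigma$-ample. Let $\sE$ be an ideal sheaf such that $V(\sE)$ is a finite set of points with dense orbits, and put $\sE_n:=\sE\sE^\sigma\cdots\sE^{\sigma^{n-1}}$. For each sheaf $\sF$ there is $n_0$ such that
\[
H^1(\sF'\otimes\sL_n)=0\qquad\text{whenever $n\geq n_0$ and $\sE_n\sF\subseteq\sF'\subseteq\sF$.}
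\]
\end{proposition}

\begin{proof}
After shrinking $\sE$, we may assume that $\sE=\mm_{p_1}\cdots\mm_{p_r}$, with repetitions allowed. Then $\sE_n$ is a product of $rn$ ideals of points, in which no point occurs more than $r$ times. In particular $\sE_n$ has colength $O(n)$. Since $\sF'/\sE_n\sF$ has finite support, it is enough to treat $\sF'=\sE_n\sF$.

\emph{Step 1: the section $f$.} Choose $a\geq1$ with $\sL_a$ very ample. Let $u,v$ be two of the local coordinates at a smooth point. In a local trivialization there, any very ample sheaf has global sections with leading terms $1$, $u$ and $v$. As $\sL_{qa}$ is a product of $q$ very ample sheaves, it has sections with leading terms $u^\alpha v^\beta$ for all $\alpha+\beta\leq q$. Thus $\dim H^0(\sL_{qa})\geq\binom{q+2}{2}$, which exceeds the colength of $\sE_{(q+1)a}$ for large $q$. Fix such a $q\geq1$, put $d:=(q+1)a$, and choose
\[
0\neq f\in H^0(\sE_d\sL_{d-a}).
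\]
Let $V\subsetneq X$ be the zero set of $f$ as a section of $\sL_{d-a}$.

\emph{Step 2: generation at the points of $V(\sE_n)$.} Say that a sheaf is \emph{generated at $y$} if its global sections generate its stalk at $y$. This property passes to tensor products and quotients. We claim that the following holds for $n\gg0$:
\begin{equation}\label{eq-claim}
\begin{gathered}
\text{if $\sP$ is a product of some of the $rn$ factors of $\sE_n$, and $y\in V(\sE_n)$,}\\
\text{then $\sP\sF\otimes\sL_n$ is generated at $y$.}
\end{gathered}
\end{equation}

Choose $b_0$ so that $\sF\otimes\sL_b$ is globally generated for all $b\geq b_0$. Write $n=b+jd$ with $b_0\leq b<b_0+d$, and put $t_i:=b+id$ for $0\leq i<j$. Then
\[
\sE_n=\sE_b\prod_{i=0}^{j-1}\sE_d^{\sigma^{t_i}},\qquad
\sL_n=\sL_b\prod_{i=0}^{j-1}\sB_i\sH_i,
\]
where $\sB_i:=\sL_{d-a}^{\sigma^{t_i}}$ and $\sH_i:=\sL_a^{\sigma^{t_i+d-a}}$ are very ample. Call $i$ \emph{bad} if $\sigma^{t_i}(y)\in V$, and \emph{good} otherwise. We have $y=\sigma^{-m}(p_\nu)$ for some $\nu$ and some $0\leq m<n$. The integers $t_i-m$ are distinct and lie in $[-n,n]$. By Lemma~\ref{lem-density} for $p_1,\dots,p_r$, the number of bad indices is $o(n)$, uniformly in $y$.

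For good $i$, let $\sP_i$ be the product of those factors of $\sP$ that come from the block $\sE_d^{\sigma^{t_i}}$. For bad $i$, let $\sP_i:=\sO_X$. The remaining factors of $\sP$ come from $\sE_b$ or from bad blocks, so there are $o(n)$ of them, uniformly in $\sP$ and $y$. Since $j\sim n/d$, there are at most $j$ of them once $n$ is large. Hence we can write
\[
\sP=\prod_{i=0}^{j-1}\sP_i\sQ_i,
\]
where each $\sQ_i$ is $\sO_X$ or the ideal of a point. This exhibits $\sP\sF\otimes\sL_n$ as a quotient of
\[
(\sF\otimes\sL_b)\otimes\bigotimes_{i=0}^{j-1}\bigl(\sP_i\sB_i\otimes\sQ_i\sH_i\bigr).
\]
Every factor here is generated at $y$. For $\sF\otimes\sL_b$, and for $\sP_i\sB_i$ with $i$ bad, this is clear. For $\sQ_i\sH_i$ it holds because the ideal of a point in projective space is generated by linear forms. For $i$ good, $f^{\sigma^{t_i}}$ is a section of $\sP_i\sB_i$ that generates even $\sB_i$ at $y$. This proves \eqref{eq-claim}.

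\emph{Step 3: vanishing.} By \eqref{eq-claim}, the map
\[
H^0(\sP\sF\otimes\sL_n)\to H^0\bigl((\sP\sF/\mm_y\sP\sF)\otimes\sL_n\bigr)
\]
is surjective. So $H^1(\mm_y\sP\sF\otimes\sL_n)$ embeds in $H^1(\sP\sF\otimes\sL_n)$. Inserting the factors of $\sE_n$ one at a time, we embed $H^1(\sE_n\sF\otimes\sL_n)$ in $H^1(\sF\otimes\sL_n)$, which is zero for $n\gg0$.
\end{proof}

\section{The noetherian property}\label{NOETHERIAN}

In this section $\DD$ denotes generalized ADC data with $\sL$ $\sigma$-ample, and $T=T(\DD)$. Propositions~\ref{prop-suff} and~\ref{prop-nec} together prove Theorem~\ref{thm-right}. Note that (R1) forces each point of $Z\cup\Gamma$ to have a dense orbit, since otherwise the orbit closure would violate it.

\begin{proposition}\label{prop-suff}
If {\rm (R1)} and {\rm (R2)} hold, then $T$ is right noetherian.
\end{proposition}

\begin{proof}
It suffices to show that each nonzero graded right ideal $J$ is finitely generated. Choose $0\neq g_0\in J_{m_0}$ and let $Y:=V\bigl((g_0)\sA^{\sigma^{m_0}}\bigr)\subsetneq X$. By (R1), there is $k$ such that $\sD^{\sigma^m}=\sC^{\sigma^m}=\sO_X$ along $Y$ for all $m\geq k$. Since $X$ is noetherian, the ideal sheaf
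\[
\sJ:=\sum_{m\geq k}\ \sum_{g\in J_m}(g)\sA^{\sigma^m}
\]
equals $\sum_{i=1}^r(g_i)\sA^{\sigma^{m_i}}$ for some $g_i\in J_{m_i}$ with $m_i\geq k$. For $n>\max(m_0,\dots,m_r)$, put
\[
\sS_n:=\sum_{i=0}^r(g_i)\,\sI_{n-m_i}^{\sigma^{m_i}}.
\]
We will prove that
\begin{equation}\label{eq-goal}
J_n\subseteq H^0(\sS_n\sL_n)=\sum_{i=0}^rg_i\cdot T_{n-m_i}\qquad\text{for }n\gg0.
\end{equation}
As each $J_n$ is finite-dimensional, this shows that $J$ is finitely generated.

\emph{The inclusion.} By \eqref{eq-shift}, along $Y$ the terms of $\sS_n$ with $i\geq1$ add up to $\sJ$, and off $Y$ the term with $i=0$ contains $\sI_n$. Hence $\sJ\cap\sI_n\subseteq\sS_n$. Apply (R2) to one point in the closure of each associated point of $\sO_X/\sJ$. We find that for $n\gg0$ none of these associated points lies in $V(\sA^{\sigma^n})$, and so $(\sJ:\sA^{\sigma^n})=\sJ$. For such $n\geq k$ and $g\in J_n$, we have $(g)\sA^{\sigma^n}\subseteq\sJ$ by the definition of $\sJ$. Therefore $(g)\subseteq\sJ\cap\sI_n\subseteq\sS_n$, as required.

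\emph{The equality.} Let $l:=s+\max(m_0,\dots,m_r)$, and for $n\geq l$ put $\sK_n:=\sD^{\sigma^l}\cdots\sD^{\sigma^{n-1}}\sC^{\sigma^n}$. By \eqref{eq-shift}, the $i$th term of $\sS_n$ is $\sK_n\sG_i$ for an ideal sheaf $\sG_i$ that does not depend on $n$. Let $\sG:=\bigoplus_i\sG_i$, and let $\sF$ be the kernel of the sum map $\sG\to\sO_X$. There is an exact sequence
\[
0\to\sF\cap\sK_n\sG\to\sK_n\sG\to\sS_n\to0.
\]
Its first term lies between $\sK_n\sF$ and $\sF$, and $\sK_n\supseteq\sE_n$ for $\sE:=\sD\sC^\sigma$. By Proposition~\ref{prop-vanish}, the map $H^0(\sK_n\sG\otimes\sL_n)\to H^0(\sS_n\sL_n)$ is surjective for $n\gg0$. By \eqref{eq-principal}, its image is $\sum_ig_i\cdot T_{n-m_i}$.
\end{proof}

For the converse we need a supply of elements of $T$ with prescribed behavior along a closed set.

\begin{lemma}\label{lem-generate}
Let $Y\subsetneq X$ be a closed set containing every non-dense orbit that meets $Z\cup\Gamma$. Let $\sJ\subseteq\sA$ be an ideal sheaf such that $\sJ\subseteq\sI_n$ along $Y$ for all $n$. Then for $n\gg0$ the space
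\[
W_n:=H^0\bigl((\sJ\cap\sI_n)\sL_n\bigr)\subseteq T_n
\]
generates $\sJ\sL_n$ along $Y$.
\end{lemma}

\begin{proof}
Let $\sE$ agree with $\sD\sC^\sigma$ at points with dense orbit, and with $\sO_X$ elsewhere. Then $\sE_n\sA\subseteq\sI_n$ off $Y$. Put $\sF:=\sI_Y\sJ$. Checking along $Y$ and off $Y$, we see that $\sE_n\sF\subseteq\sF\cap\sI_n$ and that the sequence
\[
0\to\sF\cap\sI_n\to\sJ\cap\sI_n\to\sJ/\sI_Y\sJ\to0
\]
is exact. By Proposition~\ref{prop-vanish}, for $n\gg0$ the space $W_n$ maps onto the global sections of $(\sJ/\sI_Y\sJ)\otimes\sL_n$. This sheaf is globally generated for $n\gg0$, and Nakayama's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{prop-nec}
If $T$ is right noetherian, then {\rm (R1)} and {\rm (R2)} hold.
\end{proposition}

\begin{proof}
Every proper closed set is contained in a set $Y$ as in Lemma~\ref{lem-generate}; fix such a $Y$. Let $e$ be the sum of the lengths of $Z$ and $\Gamma$. No point of $Z$ is periodic, so at every point $x$ and for every $n$, the stalk of $\sD^{\sigma^s}\cdots\sD^{\sigma^{n-1}}\sC^{\sigma^n}$ contains that of $\mm_x^e$. Thus Lemma~\ref{lem-generate} applies to the nonzero ideal sheaf $\sJ:=\sA\sI_Y^e$.

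Let $N$ be any infinite set of positive integers. The right ideal $\sum_{n\in N}W_n\cdot T$ is generated by the spaces $W_m$ with $m$ in a finite set $N_0\subseteq N$. So for all large $n\in N$,
\[
W_n\subseteq\sum_{m\in N_0}W_m\cdot T_{n-m}\subseteq H^0(\sJ\sU_n\sL_n),
\qquad\text{where }\sU_n:=\sum_{m\in N_0}\sI_{n-m}^{\sigma^m}.
\]
By Lemma~\ref{lem-generate}, $\sJ=\sJ\sU_n$ along $Y$. By Nakayama's lemma,
\begin{equation}\label{eq-disjoint}
V(\sU_n)\cap Y=\emptyset\qquad\text{for all large }n\in N.
\end{equation}

First let $N$ consist of all positive integers. By \eqref{eq-shift}, $\sU_n\subseteq\sD^{\sigma^{n-1}}\sC^{\sigma^n}$ for $n\gg0$, so \eqref{eq-disjoint} gives (R1).

Next suppose that (R2) fails at $x$. Choose $Y$ to contain $x$, and let $N$ be the infinite set $\{m\geq1\mid\sigma^m(x)\in V(\sA)\}$. By \eqref{eq-shift}, $\sU_n\subseteq\sum_{m\in N_0}\sA^{\sigma^m}\subseteq\mm_x$ for $n\gg0$. This contradicts \eqref{eq-disjoint}.
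\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $\sI_\Omega$ is invertible. By Theorem~\ref{thm-right} and Lemma~\ref{lem-op}, $T$ is noetherian if and only if (R1), (R2), (L1) and (L2) hold. By Lemma~\ref{lem-transverse}, this is the case if and only if $\DD$ is transverse. The same lemma shows that $\sI_\Omega$ is invertible whenever $\DD$ is transverse. It remains to show that $\sI_\Omega$ is invertible whenever $T$ is noetherian.

So let $T$ be noetherian. Then (R1) and (R2) hold. By (R2), $V(\sA)$ contains no periodic point. By (R1), the orbits that meet $Z\cup\Gamma$ are dense, so they avoid the singular locus $\Sigma$. Hence Lemma~\ref{lem-generate} applies with $Y=\Sigma$ and $\sJ=\sA\cap\sI_\Sigma$. The left ideal $\sum_{n\geq1}T\cdot W_n$ is finitely generated, so for $n\gg0$
\[
W_n\subseteq\sum_{0<m<n}T_m\cdot W_{n-m}\subseteq H^0(\sA\sI_\Sigma\sL_n).
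\]
The second inclusion holds because $\sI_m\subseteq\sA$ and $\sJ^{\sigma^m}\subseteq\sI_\Sigma$. It follows that $\sA\cap\sI_\Sigma=\sA\sI_\Sigma$ along $\Sigma$, and this equality is trivial off $\Sigma$. By Lemma~\ref{lem-Cartier}, $\sI_\Omega$ is invertible.
\end{proof}

\begin{remark}
It is also shown in \cite[\S4]{S} that $\DD$ is transverse exactly when the bimodule algebra $\sT=\bigoplus(\sI_n\sL_n)_{\sigma^n}$ is noetherian. This means that each graded one-sided ideal $\bigoplus\sH_n\sL_n$ of $\sT$ is generated by finitely many of its components. The arguments above prove this too, with the cohomology left out.

In Proposition~\ref{prop-suff}, use the ideal sheaf $\sH_m$ in place of the ideals $(g)$ for $g\in J_m$. The proof of the inclusion in \eqref{eq-goal} then gives $\sH_n\subseteq\sS_n$ for $n\gg0$, which is the conclusion. In the last two proofs, use the sheaves $(\sJ\cap\sI_n)\sL_n$ in place of the spaces $W_n$. They equal $\sJ\sL_n$ along $Y$, so Lemma~\ref{lem-generate} is not needed. Finally, the anti-isomorphism in Lemma~\ref{lem-op} comes from an identity of sheaves, and so applies to $\sT$ as well.
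\end{remark}

\end{document}
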